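# Crowd Quakes as Systemic Instabilities: A Sharp Limit to Balance Control in Dense Crowds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Very dense crowds can start to sway so violently that people fall and suffocate. Does this happen because people react badly? Or is there a point beyond which no way of reacting keeps the crowd still? Helbing and Mukerji inferred the latter from recordings of the Love Parade disaster. Later models produce crowd quakes from particular behavioral rules, which leaves open whether another rule would prevent them. We settle this question for small motions of a crowd of inverted pendulums, allowing every linear, time-invariant balance rule with reaction time $\tau$, of any strength and memory. A single mechanical number, the 'domino gain' $\Gamma$, decides the outcome. If $\Gamma<1$, a suitable common rule stabilizes crowds of every size. If $\Gamma>1$, every common rule leaves a large crowd unstable. Without dissipation, we enclose the threshold between two closed-form bounds, which determine the critical contact stiffness to within 2% for $\tau=0.2$ s. A finite threshold survives moderate dissipation and coordination among all visitors. In a finite row with individually tuned, internally stable rules, $\Gamma>1$ forces either instability or an amplification that grows exponentially with the length of the row.

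## 1 Introduction

On July 24, 2010, 21 people lost their lives at the Love Parade in Duisburg. Helbing and Mukerji [1] traced the deaths to 'crowd turbulence' [2], also called a 'crowd quake', followed by a 'domino effect'. Their main conclusion was that the disaster was a systemic instability, meaning a loss of control that occurs despite everybody's best efforts. In particular, they judged the quake to be unavoidable at the density reached. They also proposed a qualitative scale of criticality.

Much has been learned since. Eyewitness statements have been evaluated systematically [3], and the propagation of pushes has been modeled and measured [4,5]. Earlier simulations of crowd turbulence [6,7] have been complemented by mode analyses [8]. Gu et al. [9] found chiral oscillations in Pamplona and Duisburg and explained them by odd frictional forces. Kammeraat and Henkes [10] derived a transition to oscillations in self-aligning solids. Closest to our setting, Chatagnon et al. [11] treated pedestrians as interacting inverted pendulums and obtained waves and rotations in simulations.

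Each of these models, however, prescribes how people behave. Unavoidability is a statement about *all* behaviors in some class, and neither a recording nor a model of one behavior can establish it. Can it be proved, and under exactly which conditions is it true?

Control theory supplies the tools. Limits valid for all linear controllers are known for stick balancing [12] and vehicle strings [13], and transfer functions between neighbors have been used to study the latter [14]. Hogg and Huberman [15] observed that a buckling chain under delayed proportional control needs damping. We borrow the conformal mapping method from Tannenbaum's solution of the gain margin problem [16] and combine it with Sarason's interpolation theorem [17].

Section 2 introduces the model. Section 3 examines skill, compression and dissipation, while Section 4 turns to coordination and cascades. Section 5 discusses the assumptions, and Section 6 draws lessons. To our knowledge, four results are new: (1) a sharp criterion for when no balance rule prevents a crowd quake, (2) closed-form bounds on the critical stiffness, (3) an impossibility theorem for fully coordinated crowds, and (4) an exponential lower bound on the amplification of sway along heterogeneous rows. All four are theorems about a model. No data or simulations are used.

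## 2 Overview of the Model

### 2.1 Description of the Crowd

As usual in research on standing balance [11,18], each person is an inverted pendulum. Let the vector $x(t)$ collect the horizontal displacements of all bodies from a state of rest. Per unit mass, small motions obey

$$\ddot x+c\dot x-a^2x=-K(x+\eta\dot x)+u+f. \tag{1}$$

The symbols have the following meaning:

- $a>0$ is the toppling rate. For a center of mass at height $\ell$, we have $a^2=g/\ell$, less any passive joint stiffness.
- $c\ge0$ is the passive damping against the ground, and $\eta\ge0$ is the viscous time constant of the contacts.
- $K$ is the symmetric, positive semidefinite stiffness matrix of the body contacts.
- $u$ is the active effort, such as ankle torque or a shift of the feet, and $f$ is an external push.

We call the crowd *large* if the spectrum of $K$ is a whole interval $[0,\Lambda]$. For body mass $m$ and central springs of stiffness $\kappa$, an infinite row has $\Lambda=4\kappa/m$, and an infinite triangular packing has $\Lambda=6\kappa/m$. Density enters through $\kappa$, since bodies stiffen when compressed.

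Hats denote Laplace transforms, and we write

$$P(s)=s^2+cs-a^2,\qquad E(s)=1+\eta s,\qquad W=P/E.$$

Let $p\le a$ be the positive root of $P$. For $\lambda\ge0$, the non-real roots of the quadratic $P+\lambda E$ have real part at most zero. Hence, within $\operatorname{Re}s>0$,

$$W(s)\in(-\infty,0]\quad\text{only for } s\in(0,p]. \tag{2}$$

### 2.2 Balance Strategies

Write $G\doteq G_0$ if $G(\sigma)-G_0(\sigma)=O(\sigma^d e^{-\tau\sigma})$ for some $d$, as $\sigma\to+\infty$ along the real axis.

A *strategy with reaction time* $\tau>0$ is a rule $\hat u=-C(s)\hat x$, where $C$ is meromorphic in $\operatorname{Re}s>0$, real on the real axis, and satisfies $C\doteq0$. This includes delayed feedback of position, velocity and acceleration, with arbitrary gains, memory and internal predictors. It also includes reactions to the net force felt by a person, since that force equals $P\hat x-\hat u$ and can be eliminated.

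A *growing mode* is a pole of the response $(P+C+EK)^{-1}$ with $\operatorname{Re}s>0$. Steady drift therefore does not count as a failure.

A strategy is *common* if everybody applies the same scalar $C$ to their own motion. It may be tuned to the density and to all other parameters. The crowd then decomposes into modes, and a growing mode is a solution of

$$P(s)+C(s)+\lambda E(s)=0,\qquad \operatorname{Re}s>0, \tag{3}$$

with $\lambda$ in the spectrum of $K$. The value $\lambda=0$ also describes a person standing alone. More general strategies follow in Section 4.

### 2.3 The Domino Gain

With the principal square root, put

$$\Psi_\Lambda(z)=(1+\Lambda/z)^{-1/2},\qquad \Phi_\Lambda=\frac{1-\Psi_\Lambda}{1+\Psi_\Lambda}.$$

The function $\Phi_\Lambda$ maps the Riemann sphere without $[-\Lambda,0]$ conformally onto the unit disk, and $\Phi_\Lambda(\infty)=0$. Setting $k=\Lambda/4$, the function $\varphi=\Phi_\Lambda(W)$ satisfies

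$$P=kE\,(\varphi+\varphi^{-1}-2). \tag{4}$$

So in a half-infinite row with coupling $k$ in which nobody reacts, sway is handed on according to $\hat x_{i+1}=\varphi\,\hat x_i$.

For $G$ bounded and analytic in some right half-plane, let $T[G]$ be the causal filter with transfer function $G$, acting on $L^2(0,\tau)$. Causality gives $T[G_1G_2]=T[G_1]T[G_2]$. We define the **domino gain**

$$\Gamma(\Lambda)=\|T[\varphi]\|. \tag{5}$$

It is the largest factor by which root-mean-square sway can grow from one person to the next *before anyone has had time to react*. It does not depend on the strategy.

Since $\varphi$ is analytic and zero at infinity, it is the transform of an entire function $b(t)$ of exponential type. Thus $T[\varphi]$ is convolution with $b$. It is compact and attains its norm.

We will also use $F_\lambda=\Psi_\lambda(W)$ and, for real $h$, the quadratic form

$$Q_\lambda(h)=\langle h,T[F_\lambda]h\rangle .$$

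The operator $1+T[\varphi]$ is invertible, and $h=(1+T[\varphi])y$ gives $Q_\Lambda(h)=\|y\|^2-\|T[\varphi]y\|^2$. Therefore

$$\Gamma>1\iff Q_\Lambda(h)<0\text{ for some }h,\qquad \Gamma<1\iff Q_\Lambda(h)>0\text{ for all }h\ne0. \tag{6}$$

### 2.4 What a Delayed Reaction Cannot Change

**Lemma.** *Let $G_0$ be bounded and analytic in some right half-plane, and let $G\doteq G_0$.*

*(i) If $G$ is bounded and analytic in $\operatorname{Re}s>\nu\ge0$, then $T[G]=T[G_0]$ and $\|T[G_0]\|\le e^{\nu\tau}\sup|G|$.*

*(ii) Suppose that $G$ is analytic with $\operatorname{Re}G\ge0$ in $\operatorname{Re}s>0$, and that $G_0$ is real on the real axis and has a positive limit at infinity. Then $\langle h,T[G_0]h\rangle\ge0$ for all real $h$.*

*Proof.* (i) Let $\tau'<\tau$. The function $e^{\tau's}(G-G_0)$ is of exponential type in a right half-plane. It is bounded on the boundary line and on the real axis. By the Phragmén–Lindelöf principle for the two quadrants, it is bounded throughout. So the filter $G-G_0$ produces no output before time $\tau'$, and $\tau'\uparrow\tau$ gives $T[G]=T[G_0]$. The norm bound is Plancherel's theorem with weight $e^{-\nu t}$.

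(ii) Apply (i) with $\nu=0$ to $(1-G)/(1+G)$, whose modulus is at most 1. This gives $\|h-T[G_0]h\|\le\|h+T[G_0]h\|$, which is the claim. ∎

Two classical results will be needed.

- **Sarason's theorem** [17]. If $b\in L^1(0,\tau)$ and convolution with $b$ has norm $r$ on $L^2(0,\tau)$, then there is a bounded analytic function $V$ on $\operatorname{Re}s>0$ such that $G=\hat b+e^{-\tau s}V$ satisfies $\sup|G|=r$. For real $b$, symmetrization makes $G$ real on the real axis.
- **Frostman's theorem** [19, Ch. II]. If a nonconstant bounded analytic function on a half-plane has boundary modulus 1 almost everywhere, then the values it omits in the unit disk form a set of logarithmic capacity zero. In particular, it cannot omit a segment.

## 3 Contributing Factors

### 3.1 Could People Simply Balance Better?

One might expect that sufficient strength and anticipation always keep a crowd still. The following theorem says precisely when they do.

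**Theorem 1.** *Consider a large crowd.*

*(a) If $\Gamma>1$, every common strategy has a growing mode. More precisely, for each $0\le\nu<\tau^{-1}\ln\Gamma$ it has one with $\operatorname{Re}s>\nu$.*

*(b) If $\Gamma<1$, there is a common strategy under which displacement and effort decay exponentially after a push, uniformly for $\lambda\in[0,\Lambda]$. It therefore works for every crowd with $0\le K\le\Lambda$.*

*(c) There is $\Lambda_c\in(0,\infty]$ such that $\Gamma<1$ for $\Lambda<\Lambda_c$ and $\Gamma>1$ for $\Lambda>\Lambda_c$.*

*Proof of (a).* Suppose that (3) has no solution with $\operatorname{Re}s>\nu$ and $\lambda\in[0,\Lambda]$. Then $(P+C)/E$ omits $[-\Lambda,0]$ in this half-plane. Hence $G=\Phi_\Lambda((P+C)/E)$ is analytic there, also at the poles of $C$, and $|G|<1$. Since $C\doteq0$, we have $G\doteq\varphi$. The Lemma yields $\Gamma\le e^{\nu\tau}$, a contradiction.

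*Proof of (b).* We first continue $b$ beyond time $\tau$ in a suitable way. Since $b$ is continuous, $\Gamma$ depends continuously on $\tau$. Choose $\tau'>\tau$ for which the corresponding norm $r$ is still below 1, and let $G$ be Sarason's function for $(0,\tau')$. Modify its impulse response in three steps.

1. Convolve it with a smooth probability density supported in $[0,\delta]$. The result is smooth, and its transform is still bounded by $r$.
2. Multiply it by $\beta(\delta t)$, where $\beta$ is smooth, even, compactly supported and positive definite, with $\beta(0)=1$. On the imaginary axis this averages the transform against a probability density, so the bound $r$ persists. The result $b_\delta$ tends to $b$ in $L^1(0,\tau')$ as $\delta\to0$.
3. Add $\zeta\,(b-b_\delta)$, where $\zeta$ is a smooth cutoff equal to 1 on $[0,\tau]$ and to 0 beyond $\tau'$. For small $\delta$, this changes the transform by less than $1-r$.

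We obtain a real, smooth, compactly supported function on $[0,\infty)$ that equals $b$ on $[0,\tau]$. Its transform $\tilde\varphi$ is entire. By compact support, $|\tilde\varphi|\le r'<1$ on some half-plane $\operatorname{Re}s\ge-\varepsilon$, where we take $\varepsilon>0$ and $\varepsilon\eta<1$. Now define

$$C=kE\,(\tilde\varphi-\varphi)\Big(1-\frac1{\varphi\tilde\varphi}\Big)=\frac{kE(1-\tilde\varphi)^2}{\tilde\varphi}-P. \tag{7}$$

The two expressions agree by (4), and the second is meromorphic everywhere.

Far to the right, integration by parts gives $\tilde\varphi-\varphi=O(|s|^{-j}e^{-\tau\operatorname{Re}s})$ for every $j$, while $|\varphi|\ge\text{const}\cdot|s|^{-2}$. By the first expression in (7), $C$ obeys the same decay estimates. It is thus the transform of a smooth memory kernel that vanishes for $t\le\tau$, and hence a strategy.

Write $\lambda=2k(1-\cos q)$ with real $q$. The response of mode $\lambda$ is

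$$R_\lambda=\frac1{P+C+\lambda E}=\frac{\tilde\varphi}{kE\,(1-e^{iq}\tilde\varphi)(1-e^{-iq}\tilde\varphi)}. \tag{8}$$

Both brackets have modulus at least $1-r'$. Moreover, $\tilde\varphi/E=O(|s|^{-2})$, because $b(0)=0$ if $\eta=0$. So $R_\lambda$ is analytic and uniformly $O((1+|s|)^{-2})$ in $\operatorname{Re}s\ge-\varepsilon$. Its inverse transform is therefore uniformly $O(e^{-\varepsilon t})$.

Finally, $C\tilde\varphi=kE(1-\tilde\varphi)^2-P\tilde\varphi$ is the transform of a distribution with compact support in $[0,\infty)$. It decays faster than any power along a vertical line, so this distribution is a smooth function, and the decay holds throughout $\operatorname{Re}s\ge-\varepsilon$. By (8), the same is true of $CR_\lambda$ and $(P+\lambda E)CR_\lambda$. These give the effort caused by a push and by a sensory error, so there is no hidden instability.

*Proof of (c).* As $\Lambda\to0$, $\varphi\to0$ uniformly on $\operatorname{Re}s\ge2a$, so $\Gamma\to0$. It remains to show that $\Gamma(\Lambda)\le1$ implies $\Gamma(\Lambda')<1$ for $\Lambda'<\Lambda$.

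Sarason's theorem gives $G\doteq\varphi$ with $|G|\le1$. This function is nonconstant, so $|G|<1$. Then $G_1=\Phi_{\Lambda'}\circ\Phi_\Lambda^{-1}\circ G$ is bounded by 1 and satisfies $G_1\doteq\Phi_{\Lambda'}(W)$. Hence $\Gamma(\Lambda')\le1$.

If equality held, a maximizing $h$ would satisfy $\|h\|=\|T[G_1]h\|\le\|G_1\hat h\|_{H^2}\le\|h\|$. This forces $|G_1|=1$ almost everywhere on the imaginary axis. But $G_1$ omits the segment $\Phi_{\Lambda'}([-\Lambda,-\Lambda'))$, which contradicts Frostman's theorem. ∎

The failure in (a) is not confined to one exceptional mode. Since $(P+C)/E$ is an open map, a whole interval of values of $\lambda$ is unstable. The strategy then fails in every finite crowd with an eigenvalue in that interval.

Suppose, in addition, that $C$ has no positive real pole and that a lone person has no growing mode. Then $P+C>0$ on $(0,\infty)$, so (3) has no real solution. All growing modes then *oscillate*. People who could each stand alone are jointly driven into a quake.

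### 3.2 How Tight Is Too Tight?

Without dissipation, the threshold can be located almost exactly.

**Theorem 2.** *Let $c=\eta=0$, $\Omega=\sqrt\Lambda>a$ and $\omega_*=\sqrt{\Omega^2-a^2}$. Then*

$$a^2(\Omega\tau+\sinh\Omega\tau)<8\,\Omega\,\omega_*\ \Longrightarrow\ \Gamma<1, \tag{9}$$

$$a^2(\omega_*\tau+\sinh\omega_*\tau)>8\,\Omega^2\ \Longrightarrow\ \Gamma>1. \tag{10}$$

*In particular, $\Lambda_c$ is finite for every $\tau>0$.*

*Proof.* Put $H(s)=\hat h(s)\hat h(-s)$. This entire function is unchanged by a time shift, so we may center the support of $h$ at 0. Parseval's identity gives

$$Q_\Lambda(h)=\frac1{2\pi i}\int_{\operatorname{Re}s=2a}F_\Lambda(s)H(s)\,ds. \tag{11}$$

Here $F_\Lambda^2=(s^2-a^2)/(s^2+\omega_*^2)$. Move the contour to the imaginary axis, wrapping it around the cut $[0,a]$ from (2). This is permitted because $H$ is integrable on vertical lines and tends to zero uniformly in the strip, and the singularities at $\pm i\omega_*$ are integrable.

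On the upper and lower sides of the cut, $F_\Lambda=\pm i|F_\Lambda|$. On the imaginary axis, $F_\Lambda(i\omega)$ is imaginary for $|\omega|<\omega_*$ and positive for $|\omega|>\omega_*$. Consequently,

$$Q_\Lambda(h)=\frac1\pi\int_{\omega_*}^\infty\sqrt{\frac{\omega^2+a^2}{\omega^2-\omega_*^2}}\,|\hat h(i\omega)|^2d\omega-\frac1\pi\int_0^a\sqrt{\frac{a^2-\sigma^2}{\omega_*^2+\sigma^2}}\,H(\sigma)\,d\sigma. \tag{12}$$

Split $h$ into even and odd parts. Then $H=\hat h_e^2-\hat h_o^2$, so $Q_\Lambda(h)=Q_\Lambda(h_e)+Q_\Lambda(h_o)$. For odd $h\neq0$, we have $H(\sigma)\le0$, and (12) is positive. Only even $h$ matter.

For even $h$, put $v(r)=\hat h\big(i\sqrt{r^2+\omega_*^2}\big)$, a substitution familiar from the Kaiser–Bessel window. It maps the even, real, entire functions of exponential type at most $\tau/2$ that are square integrable on the line bijectively onto themselves. Indeed, the substitution and its inverse preserve entireness (by evenness), the type, and square integrability at infinity. By the Paley–Wiener theorem,

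$$v(r)=\int_{-\tau/2}^{\tau/2}w(t)\cos(rt)\,dt,\qquad \frac1\pi\int_0^\infty v^2\,dr=\|w\|^2,$$

where $w$ ranges over all even, real $L^2$ functions. With $\rho=\sqrt{\omega_*^2+\sigma^2}\in[\omega_*,\Omega]$, Eq. (12) becomes

$$Q_\Lambda(h)=\frac1\pi\int_0^\infty\sqrt{\frac{r^2+\Omega^2}{r^2+\omega_*^2}}\,v(r)^2dr-\frac1\pi\int_0^a\frac{\sqrt{a^2-\sigma^2}}{\rho}\Big(\int w(t)\cosh\rho t\,dt\Big)^2d\sigma .$$

The first term lies between $\|w\|^2$ and $(\Omega/\omega_*)\|w\|^2$. For the second, note that $\frac1\pi\int_0^a\sqrt{a^2-\sigma^2}\,d\sigma=a^2/4$ and that

$$S(\rho)=\int_{-\tau/2}^{\tau/2}\cosh^2\rho t\,dt=\frac{\rho\tau+\sinh\rho\tau}{2\rho}$$

is increasing. The Cauchy–Schwarz inequality gives

$$Q_\Lambda(h)\ge\|w\|^2\Big(1-\frac{a^2S(\Omega)}{4\omega_*}\Big).$$

The choice $w=\cosh\omega_*t$ gives

$$Q_\Lambda(h)\le S(\omega_*)\Big(\frac{\Omega}{\omega_*}-\frac{a^2S(\omega_*)}{4\Omega}\Big).$$

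By (6), these two estimates prove (9) and (10). ∎

When $a/\Omega$ and $a^2\tau/\Omega$ are small, both bounds place the threshold at $\chi\approx1$, where

$$\chi=\frac{a^2\,(\Omega\tau+\sinh\Omega\tau)}{8\,\Omega^2}. \tag{13}$$

Table 1 shows how close the bounds are. Each interval can be checked by inserting its end points into (9) and (10).

| Reaction time $\tau$ | $\sqrt{\Lambda_c}\,\tau$ | Critical contact stiffness |
|---|---|---|
| 0.1 s | 9.60–9.65 | 107–109 kN/m |
| 0.2 s | 7.80–7.86 | 17.7–18.1 kN/m |
| 0.3 s | 6.65–6.80 | 5.7–6.0 kN/m |
| 0.4 s | 5.75–6.02 | 2.4–2.7 kN/m |

*Table 1. Bounds for a triangular packing with $a^2=9.81\ \mathrm{s^{-2}}$, $m=70$ kg and no dissipation. Delays of about 0.1–0.2 s are typical of unhindered standing [18]. The longer ones illustrate slowed reactions. For comparison, crowd simulations have used body stiffnesses from about 5 kN/m [7] to 120 kN/m [20].*

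### 3.3 Does Dissipation Remove the Threshold?

Real bodies absorb energy. Whether this is enough depends strongly on the reaction time.

**Theorem 3.** *(a) If $c\eta<1$ and*

$$\frac{12\,(c+\eta a^2)}{5\tau}+\frac{24\,\eta}{\tau^3}<p^2\sqrt{\frac{1-c\eta}{1+\eta p}}, \tag{14}$$

*then $\Lambda_c<\infty$. Moreover, for $h(t)=t(\tau-t)$ there are constants $B,\delta,\lambda_0>0$ with*

$$Q_\lambda(h)\le B\quad(\lambda\ge0),\qquad Q_\lambda(h)\le-\delta/\sqrt\lambda\quad(\lambda\ge\lambda_0). \tag{15}$$

*(b) If $c\ge a^2\tau/2$, then $\Lambda_c=\infty$.*

*Proof.* (a) Formula (11) also holds with dissipation, and now $H=O(|s|^{-4})$ in vertical strips. On $\operatorname{Re}s=2a$ we have $|P+\lambda E|\ge a^2$, because both roots have real part at most $a$. Hence, uniformly in $\lambda$,

$$F_\lambda^2=\frac{P}{P+\lambda E}=O(|s|^2),\qquad \lambda F_\lambda^2=W(1-F_\lambda^2)=O(|s|^4).$$

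The first estimate gives the constant $B$. The second allows dominated convergence in (11), with $\sqrt\lambda F_\lambda\to\sqrt W$. Moving the contour as before, we find

$$L:=\lim_{\lambda\to\infty}\sqrt\lambda\,Q_\lambda(h)=\frac1{2\pi}\int_{\mathbb R}\operatorname{Re}\sqrt{W(i\omega)}\;|\hat h(i\omega)|^2d\omega-\frac1\pi\int_0^p\sqrt{|W(\sigma)|}\,H(\sigma)\,d\sigma .$$

On the imaginary axis,

$$W(i\omega)=\frac{-a^2-(1-c\eta)\omega^2+i\omega\,(c+\eta a^2+\eta\omega^2)}{1+\eta^2\omega^2}.$$

Since $(\operatorname{Im}\sqrt W)^2\ge-\operatorname{Re}W$ and $2\operatorname{Re}\sqrt W\,\operatorname{Im}\sqrt W=\operatorname{Im}W$, it follows that

$$\operatorname{Re}\sqrt{W(i\omega)}\le\frac{c+\eta a^2+\eta\omega^2}{2\sqrt{1-c\eta}}.$$

On the cut, $|W(\sigma)|=(p-\sigma)(p+c+\sigma)/(1+\eta\sigma)\ge(p^2-\sigma^2)/(1+\eta p)$. Also $H(\sigma)\ge(\int h)^2$, by Cauchy–Schwarz and $h\ge0$. Using $\int h=\tau^3/6$, $\|h\|^2=\tau^5/30$ and $\|\dot h\|^2=\tau^3/3$, we obtain

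$$\frac{L}{(\int h)^2}\le\frac{6(c+\eta a^2)/(5\tau)+12\eta/\tau^3}{2\sqrt{1-c\eta}}-\frac{p^2}{4\sqrt{1+\eta p}}.$$

The right-hand side is negative by (14). This proves (15), and (6) gives $\Lambda_c<\infty$.

(b) Take $C=2cs/(e^{s\tau}-1)$. The partial fraction expansion of $\coth$ gives

$$\frac{P+C+\lambda E}{s}=s+\lambda\eta+\frac{\lambda+2c/\tau-a^2}{s}+\frac{4c}{\tau}\sum_{j\ge1}\frac{s}{s^2+(2\pi j/\tau)^2}.$$

For $\operatorname{Re}s>0$, the first term has positive real part, and all others have nonnegative real part. So there is no growing mode for any $\lambda\geq 0$. Theorem 1(a) then gives $\Gamma\le1$ for all $\Lambda$. ∎

For $\eta=0$ and $a\tau\to0$, the critical damping is thus located between $5a^2\tau/12$ and $a^2\tau/2$. The condition in (b) has the same form as the passivity bound of Colgate and Schenkel for sampled springs [21].

As an illustration, take $a^2=9.81\ \mathrm{s^{-2}}$ and $c=0.1\ \mathrm{s^{-1}}$. Then (14) holds for $\tau=0.2$ s with $\eta=2$ ms, and for $\tau=0.4$ s with $\eta=15$ ms.

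Theorem 3 also bounds how fast a quake must grow. For $c=\eta=0$ and $0<\nu<a$, the shift $s\to s+\nu$ yields a model of the same form, with damping $2\nu$ and $p=a-\nu$. Hence, if $24\nu/(5\tau)<(a-\nu)^2$, every common strategy has a mode growing faster than $e^{\nu t}$ once $\Lambda$ exceeds a fixed value. For $\tau=0.2$ s, one may take $\nu=0.32\ \mathrm{s^{-1}}$, a doubling time below 2.2 s.

## 4 Interdependencies and Cascading Effects

So far, everybody followed the same rule and sensed only their own body. We now relax both assumptions.

### 4.1 Failure of Coordination

Suppose that all visitors can see each other and have agreed on an arbitrary joint plan. For a finite crowd with $n$ coordinates, $C$ is then any $n\times n$ matrix strategy. We ask that the plan keep working while the crowd is compressed, that is, for all contact matrices $\theta K$ with $0\le\theta\le1$.

**Theorem 4.** *Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $K$. If $\sum_jQ_{\lambda_j}(h)<0$ for some $h$, then every matrix strategy has a growing mode for some $\theta\in[0,1]$.*

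*Proof.* Suppose that $R_\theta=(P+C+\theta EK)^{-1}$ is analytic in $\operatorname{Re}s>0$ for every $\theta\in[0,1]$. Then $M=EKR_0$ is analytic there, and

$$(I+\theta M)(I-\theta EKR_\theta)=I .$$

So $M(s)$ has no eigenvalue in $(-\infty,-1]$. The principal power $(I+M)^{-1/2}$ is therefore analytic, and its eigenvalues have positive real part. Hence $G=\operatorname{tr}(I+M)^{-1/2}$ is analytic with $\operatorname{Re}G>0$.

As $\sigma\to\infty$, both $M$ and $K/W$ tend to zero, and $M-K/W=-EKR_0C/P\doteq0$. It follows that

$$G\doteq\operatorname{tr}(I+K/W)^{-1/2}=\sum_jF_{\lambda_j}.$$

Part (ii) of the Lemma gives $\sum_jQ_{\lambda_j}(h)\ge0$, a contradiction. ∎

The theorem has three consequences.

1. **If only a bound on the contacts is known, coordination gains nothing.** Take $K=\Lambda I$ and use (6). For $\Lambda>\Lambda_c$, no joint plan works for all $0\le K\le\Lambda$. For $\Lambda<\Lambda_c$, the common strategy of Theorem 1(b) already does.

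2. **If the geometry is known, a finite limit remains.** Assume (14), and consider any finite part of the triangular packing, surrounded by immobile neighbors. We claim that every joint plan fails for some $\theta$ once $\Lambda=6\kappa/m$ exceeds a value independent of the size and shape of the crowd.

   The matrix $K$ is a principal submatrix of the lattice operator. The Bloch matrix of that operator is $\frac{2\Lambda}3\sum_e\sin^2(q\cdot e/2)\,ee^{\mathsf T}$, summed over the three unit bond vectors. It is singular only at $q=0$ in the Brillouin zone, where it vanishes quadratically, so it is at least $\text{const}\cdot\Lambda|q|^2$. The fraction of the lattice spectrum below $2\lambda_0$ is therefore at most $D\lambda_0/\Lambda$, with an absolute constant $D$.

   Apply Jensen's inequality for the convex function $\max(2-\lambda/\lambda_0,0)$ to the lattice spectral measure of each eigenvector of $K$, and sum (Berezin's argument). This shows that at most a fraction $2D\lambda_0/\Lambda$ of the $\lambda_j$ lie below $\lambda_0$. For $\Lambda>2D\lambda_0$, (15) now gives
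   $$\frac1n\sum_jQ_{\lambda_j}(h)\le\frac{2D\lambda_0}{\Lambda}B-\Big(1-\frac{2D\lambda_0}{\Lambda}\Big)\frac{\delta}{\sqrt\Lambda}.$$
   This is negative for large $\Lambda$, as claimed.

3. **Sideways or chiral reactions do not remove the limit.** In the infinite triangular packing, let everybody apply the same $2\times2$ matrix strategy to their own motion, tuned to the actual density. For wave vectors perpendicular to a bond, the Bloch matrix runs through $\theta\,\mathrm{diag}(\Lambda/3,\Lambda)$ with $0\le\theta\le1$. Under (14), a growing mode therefore exists whenever $\Lambda\ge3\lambda_0$.

### 4.2 Amplification Along a Force Chain

Could a mixture of different behaviors, each tuned to the actual density, break up the waves? Consider a row of $N$ people with coupling $k=\Lambda/4$. One end is moved by a prescribed sway $x_0$, and the other rests against a wall:

$$(P+C_i+2kE)\,\hat x_i=kE\,(\hat x_{i-1}+\hat x_{i+1}),\qquad i=1,\dots,N,\qquad x_{N+1}=0 .$$

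Each strategy $C_i$ may depend on $i$, $N$ and $k$. We require that it be *internally stable*, meaning that it has no pole in $\operatorname{Re}s>0$. This excludes rules whose effort would run away if the person were held still.

Let $A_N=\hat x_N/\hat x_0$. If there is no growing mode, $\sup_{\operatorname{Re}s>0}|A_N|$ is the worst-case amplification of sway along the row, measured in $L^2(0,\infty)$.

**Theorem 5.** *There is a constant $\gamma>0$, independent of $N$ and of the internally stable strategies $C_i$, such that the row either has a growing mode or satisfies*

$$\sup_{\operatorname{Re}s>0}|A_N|\ge\gamma\,\Gamma^N .$$

*Proof.* Assume that there is no growing mode and that the supremum is finite. Let $Z$ be the tridiagonal matrix of the row. Cramer's rule gives $A_N=(kE)^N/\det Z$. This function has neither poles nor zeros in $\operatorname{Re}s>0$. It thus has an analytic root $A_N^{1/N}$, which we choose positive for large real $s$.

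If all $C_i$ vanish, (4) and the three-term recursion for the determinant give

$$A_N^0=\varphi^N\psi_N,\qquad \psi_N=\frac{1-\varphi^2}{1-\varphi^{2N+2}} .$$

Since $C_i\doteq0$, we have $A_N/A_N^0\doteq1$, and hence $A_N^{1/N}\doteq\varphi\,\psi_N^{1/N}$.

Choose $\sigma_0>a$ such that $|\varphi|\le1/2$ for $\operatorname{Re}s\ge\sigma_0$. There, $|\log\psi_N|\le2\ln(4/3)<1$. The Lemma gives $\|T[\log\psi_N]\|\le e^{\sigma_0\tau}$ and

$$T[\varphi]=T[A_N^{1/N}]\,\exp\big(-T[\log\psi_N]/N\big).$$

Taking norms, $\Gamma\le(\sup|A_N|)^{1/N}\exp(e^{\sigma_0\tau}/N)$. The claim follows with $\gamma=\exp(-e^{\sigma_0\tau})$. ∎

The same number $\Gamma$ thus bounds from below the growth per reaction time in Theorem 1 and the growth per person in Theorem 5. Above the threshold, individual tuning can at best replace the instability by an exponential sensitivity to small pushes.

## 5 Discussion

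### 5.1 What Would Stop the Instability

According to Ref. [1], a systemic failure arises from the interaction of several factors. In the model this can be verified, since each of the following changes removes the obstruction.

- **No toppling.** For $a=0$, doing nothing leaves no growing mode.
- **No delay.** For $\tau=0$, the rule $C=2a^2+as$ stabilizes every $\lambda\ge0$.
- **Soft contacts.** For $\Lambda<\Lambda_c$, Theorem 1(b) applies.
- **Strong passive damping.** For $c\ge a^2\tau/2$, Theorem 3(b) applies.
- **A complete overview.** If everybody observes the whole crowd *and* knows the current $K$, the state can be predicted a time $\tau$ ahead, and the delay-free rule can be applied to the prediction [22]. Knowing $K$ alone does not suffice (Theorem 1), and neither does observation alone (Theorem 4).

### 5.2 What Has Not Been Shown

The theorems concern the onset of instability, for identical bodies with lasting contacts. They do not describe saturation, the opening of contacts or actual falls. They do not predict the period of about 18 s observed in Ref. [9], and the mechanisms of Refs. [9–11] may well set in earlier. Individually different strategies tuned to one fixed density have been treated only for rows.

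Time invariance is a real restriction, as an 'act-and-wait' argument [23] shows. Let $c=\eta=0$, and let all visitors suspend their effort at the same moments. During a pause, $\ddot x=(a^2-K)x$. The derivatives of a person's own sway therefore reveal that person's components of $K^jx$ and $K^j\dot x$ for every $j$. Each mode can be brought to rest by a later effort that depends continuously on $\lambda$. Approximating this dependence by polynomials gives a periodic rule that shrinks all modes. Such a rule needs a shared clock and noise-free derivatives of high order, so it is of no practical use.

Finally, we have no measurements of $\kappa$, $c$, $\eta$ or $\tau$ for the ramp in Duisburg. We therefore do not claim to have shown that $\Gamma$ exceeded 1 there. Contact damping is particularly important and may shift the values in Table 1 considerably. Criterion (5) remains exact when (14) fails.

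## 6 Lessons and Recommendations

### 6.1 Summary

The judgment that crowd quakes can be unavoidable [1] becomes a theorem for linear, time-invariant balance rules, and it acquires an exact range of validity. Above $\Lambda_c$, a quake requires neither panic nor intentional pushing, because every common rule fails. Below $\Lambda_c$, a stabilizing rule exists. Density alone does not determine which case applies, since reaction time and passive damping enter as well.

### 6.2 A Mechanical Scale of Criticality

The scale of Ref. [1] is based on visible symptoms. At its level 4 people are squeezed, and at level 6 turbulence has begun. Table 2 adds a distinction that depends only on mechanics.

| Condition | Assessment within the model | Suggested response |
|---|---|---|
| No lasting contacts | Balance is an individual task. | Keep the crowd in this state. |
| Lasting contacts, $\Gamma<1$ | A stabilizing strategy exists, but people need not be using it. | Limit the inflow. Guidance can help in principle. |
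| $\Gamma>1$ | Every common strategy fails in a large crowd. | Relieve the compression. Do not rely on appeals to stand still. |

*Table 2. The condition $\Gamma<1$ is not a certificate of safety. Without dissipation, the number $\chi$ in (13) approximately locates the last transition.*

The domino gain depends only on the first fraction of a second after a small push, before anyone reacts. It could therefore be estimated in row experiments like those of Ref. [5], without having to produce a crowd quake.
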